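\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{color}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Comp}{{\rm Comp}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\DD}{{\boldsymbol D}}
\newcommand{\PG}{\Pi_{\rm G}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\step}[1]{{\color{blue}\textsc{Step #1.}}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
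\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On master test plans for BV functions, via needles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Nobili, Pasqualetto and Schultz:
countably many test plans determine the space \(\BV\) and the total
variation measures, and on non-branching \(\CD(K,N)\) spaces they can be
taken \(\infty\)-optimal and concentrated on geodesics. We compare a
function with its projection onto the \(L\)-Lipschitz functions, along
the needles of the projection. The argument uses neither the independence
of the \(\CD\) condition from the transport exponent nor the equivalence
of the definitions of \(\BV\), and the reference measure may be infinite.
\end{abstract}
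\maketitle
\tableofcontents

\section{Introduction}
Functions of bounded variation on a metric measure space
\((\X,\sfd,\mm)\) were defined by M.\ Miranda Jr.\ \cite{Mir} through
approximation by Lipschitz functions. L.\ Ambrosio and S.\ Di Marino
\cite{ADM} showed that they can also be recognised from their restrictions
to curves, as in the Euclidean slicing theory \cite{AFP}. The curves are
selected by \emph{\(\infty\)-test plans}, a notion going back to \cite{AGS}.
These are probability measures \(\ppi\) on \(C([0,1],\X)\) whose curves
have speed at most \(\Lip(\ppi)\) and whose time marginals are at most
\(\Comp(\ppi)\mm\). A function \(f\in L^1(\mm)\) is in \(\BV(\X)\) when
some finite measure \(\mu\) satisfies
\begin{equation}\label{eq:intro}
\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi(\gamma)\leq\Comp(\ppi)\Lip(\ppi)\,\mu
\end{equation}
for all such \(\ppi\), and the least \(\mu\) is its total variation
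\(|\DD f|\). A family of plans is a \emph{master family} if imposing
\eqref{eq:intro} on its members alone gives the same functions and the same
measures. The main theorem of F.\ Nobili, E.\ Pasqualetto and T.\ Schultz
\cite{NPS} has two parts:
\begin{itemize}
\item[\(\rm i)\)] Every metric measure space has a countable master family.
\item[\(\rm ii)\)] If the space is non-branching \(\CD(K,N)\) and
\(\mm(\X)<+\infty\), this family can be chosen among the plans that are
concentrated on geodesics and optimal for the distance \(W_\infty\).
\end{itemize}
The aim of this note is to give a simpler proof of both statements, see
Theorem \ref{thm:main}. The assumption \(\mm(\X)<+\infty\) will not be needed.
\medskip

The proof in \cite{NPS} rests on two deep results. The first, used for both
i) and ii), is the characterisation of \(\BV(\X)\) by the increments
\(\int f(\gamma_1)-f(\gamma_0)\,\d\ppi\), from \cite{ADM,DM}. The second
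enters in ii), where a test plan is replaced by a polygon of
\(W_\infty\)-geodesics with almost the same compression. These geodesics
are limits of \(W_p\)-geodesics as \(p\to\infty\), and their density bounds
come from the theorem of \cite{ACCMS} that the \(\CD(K,N)\) condition does
not depend on \(p\). That theorem has two halves. One passes from
Wasserstein geodesics to the transport rays, or \emph{needles}, of
\(1\)-Lipschitz functions: this is the localisation theorem of
F.\ Cavalletti and A.\ Mondino \cite{CM17,CM20}. The other, much harder,
returns from needles to \(W_p\)-geodesics by extending the theory of \cite{CMi}.

We use only the localisation theorem, and we never interpolate a given test
plan. Statement i) follows from the lower semicontinuity of the left-hand
side of \eqref{eq:intro}. For ii), suppose that \eqref{eq:intro} holds for
the \(\infty\)-optimal geodesic plans, and take for simplicity \(K=0\) and
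\(f\) bounded with compact support. We argue as follows.
\begin{itemize}
\item Translation along the needles of a \(1\)-Lipschitz function is
\(\infty\)-optimal. Hence \(\mu\) bounds the variation of \(f\) along
needles (Lemma \ref{lem:plans}).
\item Let \(u\) be the \(L^2\)-projection of \(f\) onto the \(L\)-Lipschitz
functions, and let \(T\) be the union of the needles of \(u/L\). Minimality
says that \(u/L\) is a Kantorovich potential for \(f-u\). Since \(\mm\) is
log-concave on needles, an integration by parts (Lemma \ref{lem:1d}) shows
that \(u\) varies less than \(f\) on each of them. Thus \(L\mm(T)\leq\mu(T)\).
\item Outside \(T\) we have \(u=f\) almost everywhere. Differentiating along
the needles of distance functions (Lemma \ref{lem:radial}) gives
\(\int_{\X\setminus T}\lip(u)\,\d\mm\leq\mu(\X\setminus T)\).
\end{itemize}
Therefore \(\int\lip(u)\,\d\mm\leq\mu(\X)\), and letting \(L\to\infty\)
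gives \(|\DD f|(\X)\leq\mu(\X)\). The description of \(|\DD f|\) by
increments along geodesic plans, also obtained in \cite{NPS}, plays no role
in this argument. We recover it in Appendix \ref{app}.
\medskip

Several of the ideas above have earlier sources. Master test plans were
introduced for Sobolev spaces in \cite{Pas} and studied further in
\cite{GN}; for the present state of the equivalence theory of \(\BV\)
spaces see \cite{APS}. The choice of the countable family in Proposition
\ref{prop:countable} is that of \cite{NPS}, and only its justification
changes. Balancing a function on needles by means of a Kantorovich
potential is the basic device of \cite{Kla,CM17}. Our estimate for the
Lipschitz projection is an analogue of the \(\BV\) estimates for
Wasserstein projections in \cite{DMSV}. Lemma \ref{lem:1d} exploits the
concavity of the isoperimetric profile of a log-concave measure on the line
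\cite{Bob}. Lemma \ref{lem:radial} is a variant of Cheeger's identification
of \(\lip(u)\) with the minimal upper gradient \cite{Che}, proved in the
manner of the segment inequality \cite{CC}.

\section{Preliminaries}
\subsection{Test plans and functions of bounded
\texorpdfstring{\(\Pi\)}{Pi}-variation}
Throughout, \((\X,\sfd)\) is complete and separable, and \(\mm\neq0\) is a
Borel measure that is finite on bounded sets. We write
\(\e_t(\gamma)\coloneqq\gamma_t\). An \emph{\(\infty\)-test plan} is a Borel
probability measure \(\ppi\) on \(C([0,1],\X)\) that is concentrated on
\({\rm L}\)-Lipschitz curves and satisfies \((\e_t)_\#\ppi\leq{\rm C}\mm\)
for all \(t\in[0,1]\), for some constants \({\rm L},{\rm C}\). The best
constants are \(\Lip(\ppi)\) and \(\Comp(\ppi)\).

We denote by \(\Pi_\infty\) the family of all \(\infty\)-test plans. The
subfamily \(\PG\) consists of those that have bounded support, are
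concentrated on constant-speed minimising geodesics, and are
\emph{\(\infty\)-optimal}. The last condition means that
\((\e_0,\e_1)_\#\ppi\) minimises the essential supremum of \(\sfd\) among
the couplings of its marginals.

For \(f\in L^1(\mm)\), \(\ppi\in\Pi_\infty\) and \(\Omega\subseteq\X\) open, set
\[
V_\ppi f(\Omega)\coloneqq\int|D(f\circ\gamma)|\big(\gamma^{-1}(\Omega)\cap(0,1)\big)
\,\d\ppi(\gamma)\in[0,+\infty],
\]
where the variation is the distributional one. If \(V_\ppi f(\X)<+\infty\),
then \(f\circ\gamma\in\BV(0,1)\) for \(\ppi\)-a.e.\ \(\gamma\), and
\(V_\ppi f\) extends to the finite measure on the left of \eqref{eq:intro}.

\begin{definition}[Master family \cite{NPS}]
Let \(\Pi\subseteq\Pi_\infty\). The space \(\BV_\Pi(\X)\) consists of the
\(f\in L^1(\mm)\) for which a finite Borel measure \(\mu\) satisfies
\(V_\ppi f\leq\Comp(\ppi)\Lip(\ppi)\mu\) for all \(\ppi\in\Pi\). The least
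such \(\mu\) is \(|\DD f|_\Pi\). The subscript is omitted when
\(\Pi=\Pi_\infty\). We call \(\Pi\) a master family if
\(\BV_\Pi(\X)=\BV(\X)\) and \(|\DD f|_\Pi=|\DD f|\) on this space.
\end{definition}
For every \(\Pi\) we have \(\BV(\X)\subseteq\BV_\Pi(\X)\), and
\(|\DD f|_\Pi\leq|\DD f|\) for \(f\in\BV(\X)\).

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let \(\ppi_n,\ppi\in\Pi_\infty\) with \(\ppi_n\to\ppi\) narrowly and
\(\sup_n\Comp(\ppi_n)<+\infty\). Let \(f_n\to f\) in \(L^1(\mm)\). Then
\(V_\ppi f(\Omega)\leq\limi_nV_{\ppi_n}f_n(\Omega)\) for every open set \(\Omega\).
\end{lemma}
\begin{proof}
On \(Y\coloneqq C([0,1],\X)\times L^1(0,1)\), the function
\[
(\gamma,v)\mapsto|Dv|\big(\gamma^{-1}(\Omega)\cap(0,1)\big)=
\sup\bigg\{\int_0^1v\varphi'\,\d t\,:\,\varphi\in C^1_c(0,1),\ |\varphi|\leq1,\
\gamma({\rm spt}\,\varphi)\subseteq\Omega\bigg\}
\]
is lower semicontinuous, because the last constraint is open in \(\gamma\).
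So it suffices to show that \((J_{f_n})_\#\ppi_n\to(J_f)_\#\ppi\) narrowly,
where \(J_g(\gamma)\coloneqq(\gamma,g\circ\gamma)\). If
\(g\in C_b(\X)\cap L^1(\mm)\), then \(J_g\) is continuous, whence
\((J_g)_\#\ppi_n\to(J_g)_\#\ppi\). Moreover,
\[
\int\|f_n\circ\gamma-g\circ\gamma\|_{L^1(0,1)}\,\d\ppi_n(\gamma)
\leq\Comp(\ppi_n)\|f_n-g\|_{L^1(\mm)},
\]
and likewise for \(f\) and \(\ppi\). We conclude by testing against bounded
Lipschitz functions on \(Y\) and letting \(g\to f\) in \(L^1(\mm)\).
\end{proof}

For a Lipschitz function \(u\) we write
\(\lip(u)(x)\coloneqq\lims_{y\to x}|u(y)-u(x)|/\sfd(x,y)\), with value
\(0\) at isolated points.
\begin{corollary}\label{cor:relax}
Let \(\X\) be proper. If Lipschitz functions \(u_n\) converge to \(f\) in
\(L^1(\mm)\) and \(\lims_n\int\lip(u_n)\,\d\mm\leq C<+\infty\), then
\(f\in\BV(\X)\) and \(|\DD f|(\X)\leq C\).
\end{corollary}
\begin{proof}
Along a subsequence, \(\lip(u_n)\mm\) converges in duality with \(C_c(\X)\)
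to a measure \(\mu\) with \(\mu(\X)\leq C\). For \(\ppi\in\Pi_\infty\) we
have \(V_\ppi u_n\leq\Comp(\ppi)\Lip(\ppi)\lip(u_n)\mm\). By Lemma
\ref{lem:lsc}, \(V_\ppi f\) is finite and
\(V_\ppi f(\Omega)\leq\Comp(\ppi)\Lip(\ppi)\mu(\overline\Omega)\) for bounded
open \(\Omega\). Shrinking \(\Omega\) to a compact set and using inner
regularity, we obtain \eqref{eq:intro}.
\end{proof}

\subsection{Needles in non-branching \texorpdfstring{\(\CD\)}{CD} spaces}
\label{ss:needles}
Let \((\X,\sfd,\mm)\) satisfy the \(\CD(K,N)\) condition of \cite{LV,Stu},
with \(K\in\R\) and \(N\in(1,\infty)\). Assume it is \emph{non-branching}:
two geodesics on \([0,1]\) that agree at time \(0\) and at some interior
time coincide. Test plans live on \({\rm spt}(\mm)\), so we may suppose
\(\X={\rm spt}(\mm)\). We also discard the trivial case in which \(\X\) is a
point. Then \(\X\) is proper and geodesic, and \(\mm\) is locally doubling
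\cite{Stu}. In particular, the Lebesgue differentiation theorem holds.

Let \(w\colon\X\to\R\) be \(1\)-Lipschitz. A \emph{needle} of \(w\) is an
isometric embedding \(\sigma\colon I\to\X\) of a non-empty open interval
with \(w(\sigma(t))=t\), which is maximal among such embeddings. The union
\(T_w\) of the needles is \(\sigma\)-compact. A unit-speed curve along which
\(w\) grows at unit rate is minimising, so two needles that meet coincide by
non-branching. For the same reason,
\begin{equation}\label{eq:same}
x,y\in T_w,\quad w(y)-w(x)=\sfd(x,y)\quad\Longrightarrow\quad
x\text{ and }y\text{ lie on the same needle.}
\end{equation}
The following result is due to Cavalletti and Mondino \cite{CM17}, building
on \cite{BC,Kla}. For possibly infinite \(\mm\), see \cite[Section 3]{CM20},
in particular Theorems 3.4 and 3.6 there.

\begin{theorem}[Localisation]\label{thm:loc}
In the above setting, \(T_w\) contains \(\mm\)-a.e.\ point \(x\) such that
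\(|w(x)-w(y)|=\sfd(x,y)\) for some \(y\neq x\). If \(\mm(T_w)>0\), there are a
standard Borel probability space \((Q,\qq)\), distinct needles
\(\sigma_q\colon I_q\to\X\) and continuous functions
\(h_q\colon I_q\to(0,+\infty)\), jointly Borel in \((q,t)\), such that
\[
\mm|_{T_w}=\int(\sigma_q)_\#(h_q\mathcal L^1)\,\d\qq(q),\qquad
\big(h_q^{\frac1{N-1}}\big)''+\frac K{N-1}\,h_q^{\frac1{N-1}}\leq0
\quad\text{in distributions.}
\]
\end{theorem}
When \(\mm(T_w)=0\) we take \(\qq=0\). Put \(k\coloneqq\max\{-K,0\}\).
We need two consequences of the differential inequality:
\begin{gather}
t\mapsto\log h_q(t)-kt^2/2\quad\text{is concave},\label{eq:concave}\\
h_q(t)\leq C_{K,N}\,s^{1-N}h_q(st),\quad\text{if }I_q=(0,b),\
0<t<\min\{b,1\},\ 0<s<1.\label{eq:mcp}
\end{gather}
The first is the inequality \((\log h_q)''\leq-K\). The second follows from
Sturm comparison, which gives
\((h_q(st)/h_q(t))^{1/(N-1)}\geq\sinh(\beta st)/\sinh(\beta t)\) with
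\(\beta=\sqrt{k/(N-1)}\), the last ratio being read as \(s\) if \(k=0\).

\begin{definition}[Variation along needles]
Let \(f\in L^1(\mm)\) and \(f_q\coloneqq f\circ\sigma_q\). If
\(f_q\in\BV_{loc}(I_q)\) for \(\qq\)-a.e.\ \(q\), we set
\[
\nu_wf\coloneqq\int(\sigma_q)_\#\big(h_q|Df_q|\big)\,\d\qq(q).
\]
\end{definition}
This measure is concentrated on \(T_w\). When we write \(\nu_wf\leq\mu\),
it is part of the assertion that \(\nu_wf\) is defined.

\section{Existence of master families of test plans}
\subsection{Master geodesic plans on non-branching
\texorpdfstring{\(\CD\)}{CD} spaces}
In this subsection the space is as in Subsection \ref{ss:needles}, and
\(o\in\X\) is a fixed point. We begin with the three lemmas announced in
the Introduction.

\begin{lemma}[Translation along needles]\label{lem:plans}
If \(f\in\BV_{\PG}(\X)\), then \(\nu_wf\leq|\DD f|_{\PG}\) for every
\(1\)-Lipschitz function \(w\).
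\end{lemma}
\begin{proof}
For \(\delta>0\), let \(h_q^\delta(t)\coloneqq\min_{[t,t+\delta]}h_q\) if
\([t,t+\delta]\subseteq I_q\) and \(\sigma_q(t)\in B_{1/\delta}(o)\), and
\(h_q^\delta(t)\coloneqq0\) otherwise. As \(\delta\to0\), we have
\(h_q^\delta\to h_q\) locally uniformly in \(I_q\). Let \(\ppi_w^\delta\) be
the image of \(h_q^\delta(t)\,\d t\,\d\qq(q)\) under the map sending
\((q,t)\) to the geodesic \(s\mapsto\sigma_q(t+s\delta)\).

The measure \(\ppi_w^\delta\) has bounded support, and
\((\e_s)_\#\ppi_w^\delta\leq\mm\) for all \(s\in[0,1]\) because
\(h_q^\delta(t)\leq h_q(t+s\delta)\). Its curves have length \(\delta\), and
\(w\) increases by \(\delta\) along each of them. Thus \(w(y)-w(x)\) has mean
\(\delta\) under every coupling of its endpoint marginals, and no coupling has
\({\rm ess\,sup}\,\sfd<\delta\). Hence \(\ppi_w^\delta\) is either zero or a
multiple of a plan in \(\PG\). In both cases
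\begin{equation}\label{eq:plans}
\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi_w^\delta(\gamma)\leq\delta\,|\DD f|_{\PG}.
\end{equation}
In particular, for a.e.\ \(q\) and all \(\delta=1/n\), the function \(f_q\)
has finite variation on \((t,t+\delta)\) for a.e.\ \(t\) with
\(h_q^\delta(t)>0\). These intervals cover \(I_q\), so
\(f_q\in\BV_{loc}(I_q)\). By Fubini's theorem, \eqref{eq:plans} now says that
\[
\int\!\!\int_{\sigma_q^{-1}(B)}\bigg(\frac1\delta\int_{r-\delta}^rh_q^\delta(t)\,\d t\bigg)
\d|Df_q|(r)\,\d\qq(q)\leq|\DD f|_{\PG}(B),\quad\text{for every Borel set }B.
\]
The bracket tends to \(h_q(r)\) as \(\delta\to0\), and Fatou's lemma gives the claim.
\end{proof}

\begin{lemma}[Comparison on one needle]\label{lem:1d}
Let \(I=(a,b)\) be bounded, let \(h\colon I\to(0,+\infty)\) satisfy
\eqref{eq:concave}, and let \(v\in L^\infty(I)\cap\BV_{loc}(I)\) and \(L>0\).
Suppose that
\begin{equation}\label{eq:balance}
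\int_s^b\big(v(t)-Lt\big)h(t)\,\d t\geq0\quad\text{for all }s\in[a,b),
\text{ with equality for }s=a.
\end{equation}
Then
\[
L\int_Ih\,\d t\leq\int_Ih\,\d|Dv|+k\int_It\big(v(t)-Lt\big)h(t)\,\d t.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:concave}, \(h\) is bounded and locally Lipschitz. Put
\(H(t)\coloneqq\int_a^th\) and
\[
\theta_n\coloneqq\min\big\{h,\,nH,\,n(H(b)-H)\big\}.
\]
Then \(\theta_n\) vanishes at both endpoints and \(\theta_n\nearrow h\).
We claim that \(\psi_n\coloneqq kt-\theta_n'/h\) is non-decreasing and bounded.

Let \(\Lambda(t)\coloneqq k\int_a^tsh(s)\,\d s\), and use \(H\) as the
variable. After subtracting \(\Lambda\), the three functions in the minimum
have derivatives \((\log h)'-kt\), \(n-kt\) and \(-n-kt\), so they are
concave in \(H\). Hence \(\theta_n-\Lambda\) is concave in \(H\), and its
derivative is \(-\psi_n\). Its slopes at the endpoints are finite, since
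\(\Lambda\) is Lipschitz in \(H\) and \(0\leq\theta_n\leq n\min\{H,H(b)-H\}\).
This proves the claim.

A bounded non-decreasing function is a.e.\ a constant plus a positive
superposition of indicators of intervals \((s,b)\). So \eqref{eq:balance}
gives \(\int_I(v-Lt)\psi_nh\,\d t\geq0\). Integrating by parts, with no
boundary terms because \(v\) is bounded, we obtain
\[
k\int_It(v-Lt)h\,\d t\geq\int_I(v-Lt)\theta_n'\,\d t
\geq L\int_I\theta_n\,\d t-\int_I\theta_n\,\d|Dv|.
\]
It remains to use \(\theta_n\leq h\) in the last integral and let \(n\to\infty\).
\end{proof}

\begin{lemma}[Radial derivatives control the slope]\label{lem:radial}
Let \(u\) be \(L\)-Lipschitz and \(G\colon\X\to[0,L]\) Borel. Suppose that,
for every \(y\in\X\), the inequality
\(|(u\circ\sigma_q)'|\leq G\circ\sigma_q\) holds a.e.\ on \(\qq\)-a.e.\ needle
of \(\sfd(\cdot,y)\). Then \(\lip(u)\leq G\) holds \(\mm\)-a.e.
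\end{lemma}
\begin{proof}
The needles of \(\sfd(\cdot,y)\) cover almost all of \(\X\). They are defined
on intervals \((0,b_q)\), as they can be prolonged towards \(y\).
For \(z=\sigma_q(t)\) and \(s\in(0,1)\), write
\(z^s\coloneqq\sigma_q(st)\). Theorem \ref{thm:loc} and \eqref{eq:mcp} give
\begin{equation}\label{eq:contract}
\int_{B_1(y)}\varphi(z^s)\,\d\mm(z)\leq C_{K,N}\,s^{-N}\int\varphi\,\d\mm,
\quad\text{for every Borel }\varphi\geq0.
\end{equation}
Fix a Lebesgue point \(x\) of \(G\), a number \(\varepsilon\in(0,1)\), and
\(y\) with \(r\coloneqq\sfd(x,y)\in(0,1/2)\). For a.e.\
\(z\in B_{\varepsilon r}(x)\), we go from \(x\) to \(z\), then along the
needle to \(z^\varepsilon\), and then to \(y\). This yields
\[
\frac{|u(x)-u(y)|}r\leq3L\varepsilon+(1+\varepsilon)\bigg(G(x)+
\int_\varepsilon^1|G(z^s)-G(x)|\,\d s\bigg).
\]
All the points \(z^s\) lie in \(B_{3r}(x)\). By \eqref{eq:contract}, the
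average of the last integral over \(z\in B_{\varepsilon r}(x)\) is at most
\[
\frac{C_{K,N}\,\varepsilon^{-N}}{\mm(B_{\varepsilon r}(x))}
\int_{B_{3r}(x)}|G-G(x)|\,\d\mm,
\]
which tends to \(0\) with \(r\) since \(\mm\) is locally doubling. Thus
\(\lip(u)(x)\leq3L\varepsilon+(1+\varepsilon)G(x)\), and \(\varepsilon\) is arbitrary.
\end{proof}

\begin{theorem}[Needles detect the total variation]\label{thm:needles}
Let \(f\in L^1(\mm)\), and let \(\mu\) be a finite Borel measure with
\(\nu_wf\leq\mu\) for every \(1\)-Lipschitz function \(w\). Then
\(f\in\BV(\X)\) and \(|\DD f|(\X)\leq\mu(\X)\).
\end{theorem}
\begin{proof}
By Corollary \ref{cor:relax}, it is enough to find Lipschitz functions
\(u_n\to f\) in \(L^1(\mm)\) with \(\lims_n\int\lip(u_n)\,\d\mm\leq\mu(\X)\).
\smallskip

\noindent\step{1} \emph{Reduction.} Let
\(f^n\coloneqq(1-\sfd(\cdot,B_n(o)))^+\max\{-n,\min\{f,n\}\}\). Then
\(f^n\to f\) in \(L^1(\mm)\), and the one-dimensional Leibniz rule gives
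\(\nu_wf^n\leq\mu+|f|\mm|_{\X\setminus B_n(o)}\) for every \(w\). The mass of
the right-hand side tends to \(\mu(\X)\). By a diagonal argument, we may
therefore assume that \(|f|\leq M\) and that \(f\) vanishes outside a
compact set \(S\).
\smallskip

\noindent\step{2} \emph{Projection.} For \(L\geq1\), let \(u=u_L\) be the
projection of \(f\) onto the closed convex set of \(L\)-Lipschitz functions
in \(L^2(\mm)\). Truncating \(u\) between
\(\pm(M-L\,\sfd(\cdot,S))^+\) keeps it \(L\)-Lipschitz and does not increase
\(|f-u|\). By uniqueness, \(|u|\leq M\) and \(u\) vanishes outside the closed
\(M\)-neighbourhood \(S'\) of \(S\). Lipschitz functions are dense in
\(L^2(\mm)\), so \(u_L\to f\) as \(L\to\infty\), in \(L^2(\mm)\) and hence in
\(L^1(\mm)\).

Every \(L\)-Lipschitz function \(v\) agrees on \(S'\) with a compactly
supported one, by a similar truncation. The minimality of \(u\) thus gives
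\[
\int(f-u)(v-u)\,\d\mm\leq0,\quad\text{for every }L\text{-Lipschitz }v.
\]
Taking \(v=u\pm1\), we get \(\int(f-u)\,\d\mm=0\). Moreover,
\(w\coloneqq u/L\) maximises \(\int(f-u)\phi\,\d\mm\) among \(1\)-Lipschitz
functions \(\phi\). By Kantorovich--Rubinstein duality
\cite[Chapter 5]{Vil}, there is a coupling \(\alpha\) of \((f-u)^-\mm\) and
\((f-u)^+\mm\) such that \(w(y)-w(x)=\sfd(x,y)\) for \(\alpha\)-a.e.\ \((x,y)\).

The marginals of \(\alpha\) are mutually singular, so \(x\neq y\) holds
\(\alpha\)-a.e. They are also absolutely continuous. Writing
\(T\coloneqq T_w\), we deduce from Theorem \ref{thm:loc} and \eqref{eq:same} that
\begin{gather}
f=u\quad\mm\text{-a.e.\ on }\X\setminus T,\label{eq:contact}\\
x\text{ and }y\text{ lie on the same needle and }w(x)<w(y),\quad
\text{for }\alpha\text{-a.e.\ }(x,y).\label{eq:up}
\end{gather}

\noindent\step{3} \emph{Estimate on \(T\).} For a Borel set \(A\subseteq Q\)
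and \(s\in\mathbb Q\cup\{-\infty\}\), let
\(E\coloneqq\{\sigma_q(t):q\in A,\ t\in I_q,\ t>s\}\). By \eqref{eq:up},
\[
\int_E(f-u)\,\d\mm=\alpha(\X\times E)-\alpha(E\times\X)\geq0,
\]
with equality if \(s=-\infty\). Since \(A\) is arbitrary and
\(u(\sigma_q(t))=Lt\), condition \eqref{eq:balance} holds with \(v=f_q\) and
\(h=h_q\) for a.e.\ \(q\). The intervals \(I_q\) are bounded because \(w\) is.
We apply Lemma \ref{lem:1d}, integrate in \(q\), and use
\(u(f-u)\leq f^2/4\) to obtain
\begin{equation}\label{eq:onT}
L\mm(T)\leq\nu_wf(T)+\frac kL\int_Tu(f-u)\,\d\mm
\leq\mu(T)+\frac k{4L}\int f^2\,\d\mm.
\end{equation}

\noindent\step{4} \emph{Estimate outside \(T\).} Let \(g\) be the density of
the absolutely continuous part of \(\mu\). Define \(G\coloneqq L\) on \(T\)
and \(G\coloneqq\min\{g,L\}\) elsewhere. Fix \(y\in\X\), and let \(\sigma_q\)
now denote the needles of \(\sfd(\cdot,y)\). Let \(f_q'\) be the density of
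the absolutely continuous part of \(Df_q\).

The measure \(\int(\sigma_q)_\#(h_q|f_q'|\mathcal L^1)\,\d\qq\) is bounded by
\(\mu\), and it has density \(|f_q'(t)|\) at \(\sigma_q(t)\) with respect to
\(\mm\). Hence \(|f_q'|\leq g\circ\sigma_q\) a.e., for a.e.\ \(q\). The
derivatives of two locally \(\BV\) functions of one variable agree a.e.\ on
the set where the functions agree. So \eqref{eq:contact} implies
\(|(u\circ\sigma_q)'|\leq G\circ\sigma_q\) a.e., for a.e.\ \(q\). Lemma
\ref{lem:radial} gives \(\lip(u)\leq G\), and by \eqref{eq:onT}
\[
\int\lip(u_L)\,\d\mm\leq L\mm(T)+\mu(\X\setminus T)
\leq\mu(\X)+\frac k{4L}\int f^2\,\d\mm.
\]
Letting \(L\to\infty\) completes the proof.
\end{proof}

\begin{corollary}[Master geodesic plans]\label{cor:G}
The family \(\PG\) is a master family.
\end{corollary}
\begin{proof}
Let \(f\in\BV_{\PG}(\X)\). By Lemma \ref{lem:plans} and Theorem
\ref{thm:needles}, we have \(f\in\BV(\X)\) and
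\(|\DD f|(\X)\leq|\DD f|_{\PG}(\X)\). Since \(|\DD f|_{\PG}\leq|\DD f|\),
the two measures are equal.
\end{proof}

\begin{remark}\label{rmk:least}{\rm
The same argument shows that \(f\in\BV(\X)\) if and only if the measures
\(\nu_wf\) have a common finite upper bound, and that \(|\DD f|\) is their
least upper bound.
\fr}\end{remark}

\subsection{Master sequences on metric measure spaces}
We now return to an arbitrary metric measure space.

\begin{proposition}\label{prop:countable}
Every \(\Pi\subseteq\Pi_\infty\) has an at most countable subfamily \(\Pi'\)
such that \(\BV_{\Pi'}(\X)=\BV_\Pi(\X)\) and \(|\DD f|_{\Pi'}=|\DD f|_\Pi\)
on this space.
\end{proposition}
\begin{proof}
The narrow topology is separable and metrisable. For each pair of positive
rationals \(a,b\), choose a countable dense subset of
\(\{\ppi\in\Pi:\Comp(\ppi)\leq a,\ \Lip(\ppi)\leq b\}\), and let \(\Pi'\) be
the union of these subsets. Take \(f\in\BV_{\Pi'}(\X)\) and \(\ppi\in\Pi\).
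For rational \(a>\Comp(\ppi)\) and \(b>\Lip(\ppi)\), Lemma \ref{lem:lsc} gives
\[
V_\ppi f(\Omega)\leq ab\,|\DD f|_{\Pi'}(\Omega),\quad\text{for every open set }\Omega.
\]
Letting \(a\searrow\Comp(\ppi)\) and \(b\searrow\Lip(\ppi)\), and using outer
regularity, we find that \(f\in\BV_\Pi(\X)\) and
\(|\DD f|_\Pi\leq|\DD f|_{\Pi'}\). The converse follows from \(\Pi'\subseteq\Pi\).
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Every metric measure space \((\X,\sfd,\mm)\) admits an at most countable
master family \(\Pi\). If the space is non-branching and satisfies
\(\CD(K,N)\) with \(K\in\R\) and \(N\in(1,\infty)\), one can take
\(\Pi\subseteq\PG\), whether or not \(\mm\) is finite.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:countable} to \(\Pi_\infty\) for the first
statement. For the second, apply it to \(\PG\) and use Corollary \ref{cor:G}.
\end{proof}

\appendix
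\section{Increments along geodesic plans}\label{app}
Let the space be as in Subsection \ref{ss:needles}. For \(f\in L^1(\mm)\) and
\(\Omega\subseteq\X\) open, let \(|\DD f|^\star_{\PG}(\Omega)\) be the least
\(C\in[0,+\infty]\) such that
\[
\int f(\gamma_1)-f(\gamma_0)\,\d\ppi(\gamma)\leq C\,\Comp(\ppi)\Lip(\ppi)
\]
for every \(\ppi\in\PG\) whose curves stay at a uniformly positive distance
from \(\X\setminus\Omega\). The next statement is proved in \cite{NPS} for
finite \(\mm\). It extends to Borel sets by outer regularity.

\begin{proposition}
A function \(f\in L^1(\mm)\) belongs to \(\BV(\X)\) if and only if
\(|\DD f|^\star_{\PG}(\X)<+\infty\). In that case
\(|\DD f|^\star_{\PG}(\Omega)=|\DD f|(\Omega)\) for every open set \(\Omega\).
\end{proposition}
\begin{proof}
Let \(f\in\BV(\X)\), and let \(\ppi\) be as above. The function
\(t\mapsto\int f\,\d(\e_t)_\#\ppi\) is continuous on \([0,1]\), as one sees by
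approximating \(f\) in \(L^1(\mm)\) with bounded continuous functions. Its
variation is at most \(V_\ppi f(\Omega)\). Hence
\(|\DD f|^\star_{\PG}(\Omega)\leq|\DD f|(\Omega)\).

Conversely, suppose that \(|\DD f|^\star_{\PG}(\X)<+\infty\). Take
\(1\)-Lipschitz functions \(w_1,\ldots,w_n\) and bounded open sets
\(U_1,\ldots,U_n\) at positive distance from each other and from
\(\X\setminus\Omega\). Restrict the measure \(\ppi^\delta_{w_i}\) of Lemma
\ref{lem:plans} to the curves in \(U_i\) with \(f(\gamma_1)>f(\gamma_0)\), and
let \(\ppi\) be the sum of these restrictions. Its time marginals are at most
\(\mm\). For small \(\delta\), a coupling of its endpoint marginals with
\(\sfd\leq\delta\) cannot move mass between different sets \(U_i\). Testing
with \(w_i\) on \(U_i\), as in Lemma \ref{lem:plans}, shows that \(\ppi\) is
zero or a multiple of a plan in \(\PG\). Therefore, using the needles of
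\(w_i\) in the \(i\)-th term,
\[
\sum_{i=1}^n\int\!\!\int_{\{t\,:\,\sigma_q([t,t+\delta])\subseteq U_i\}}
\frac{\big(f_q(t+\delta)-f_q(t)\big)^+}\delta\,h_q^\delta(t)\,\d t\,\d\qq(q)
\leq|\DD f|^\star_{\PG}(\Omega).
\]
As \(\delta\to0\), the difference quotients of \(f_q\) converge to \(Df_q\) in
distributions. By Fatou's lemma, for a.e.\ \(q\) their positive parts are
locally bounded in \(L^1(\sigma_q^{-1}(U_i))\) along a subsequence. So on this
set \(Df_q\) is bounded above by a Radon measure, and is thus itself a Radon
measure. Taking \(n=1\) and \(U_1\nearrow\Omega=\X\), we see that
\(f_q\in\BV_{loc}(I_q)\) for every \(w\) and a.e.\ \(q\).

Define \(\nu_w^+f\) like \(\nu_wf\), with \((Df_q)^+\) in place of
\(|Df_q|\). By lower semicontinuity, the last display gives
\(\sum_i\nu^+_{w_i}f(U_i)\leq|\DD f|^\star_{\PG}(\Omega)\). By inner
regularity, the least upper bound \(\mu\) of all the measures \(\nu_w^+f\)
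satisfies \(\mu(\Omega)\leq|\DD f|^\star_{\PG}(\Omega)\). Since needles are
disjoint, \(\nu_wf\) is the sum of the mutually singular measures
\(\nu_w^+f\) and \(\nu_{-w}^+f\), so \(\nu_wf\leq\mu\). Remark
\ref{rmk:least} now yields \(f\in\BV(\X)\) and
\(|\DD f|(\Omega)\leq\mu(\Omega)\leq|\DD f|^\star_{\PG}(\Omega)\).
\end{proof}

\end{document}
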